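\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Rw}{\Re_\omega}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cD}{\mathcal D}

\title{All the Critical Behaviors of the Sixth Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the behavior at a critical point of every solution of the sixth Painlev\'e equation, for all values of the coefficients. In sectors and along logarithmic spirals, either $y$ or $x/y$ is the sum of a convergent series from an explicit list. This settles Guzzetti's completeness conjecture: his table is complete once one family of solutions with a pole is added. We also compute the monodromy traces of every solution and the obstruction to a Taylor expansion.
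\end{abstract}

\section{Introduction}

We study the sixth Painlev\'e equation
\begin{multline*}
y''=\frac12\Big[\frac1y+\frac1{y-1}+\frac1{y-x}\Big]y'^2-\Big[\frac1x+\frac1{x-1}+\frac1{y-x}\Big]y'\\
+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\Big[\alpha+\beta\frac{x}{y^2}+\gamma\frac{x-1}{(y-1)^2}+\delta\frac{x(x-1)}{(y-x)^2}\Big],\qquad\text{(PVI)}
\end{multline*}
with arbitrary complex coefficients, written as
\[
2\alpha=\kappa^2,\quad -2\beta=\theta_0^2,\quad 2\gamma=\theta_1^2,\quad 1-2\delta=\theta_x^2,\qquad \kappa=\theta_\infty-1 .
\]
By the Painlev\'e property, we may regard a \emph{solution} as a meromorphic function on the universal covering of $0<|x|<1$. The singular solutions $0,1,x$ are not counted. Two problems are attached to the critical points $0,1,\infty$: i) to find the behavior of each solution there; ii) to connect the three behaviors through the monodromy data. Symmetries permute the three points, so we treat only $x=0$.

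Jimbo \cite{J} solved both problems for generic data. Kimura \cite{Ki}, Takano \cite{T} and Shimomura \cite{S1} constructed two-parameter families by local methods. With a matching procedure, Guzzetti \cite{G1} obtained trigonometric, logarithmic and one-parameter behaviors, and three classes of Taylor expansions (see also Kaneko \cite{Ka}). In \cite{G2} he extended the description to the solutions with irreducible monodromy and no local monodromy equal to $\pm I$. Bruno and Goryuchkina \cite{BG} listed expansions by power geometry. Guzzetti then collected the known behaviors in a table and conjectured, with a partial proof, that there are no others \cite[\S1.4]{G3}. Shimomura \cite{S2} proved convergence for four basic entries of the table, two of them logarithmic, and studied their poles on spirals.

Less is known about an arbitrary solution given in advance. Iwasaki \cite{I} classified those with finite branching. Vyugin \cite{V} states, with a sketch of proof, that any solution is a quotient of convergent series in complex powers and logarithms, but does not determine which behaviors occur. To our knowledge the conjecture has remained open. We obtain the following results, with no restriction on the coefficients or on the monodromy.

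\smallskip
{\bf R1)} Two convergent series, which cover all resonant and logarithmic cases.

{\bf R2)} Completeness: for every solution, and every spiral direction of approach to $x=0$, either $y$ or $x/y$ is one of these series. The table of \cite{G3} lacks exactly one family.

{\bf R3)} The list of the solutions meromorphic at $x=0$, and a criterion for the accumulation of poles.

{\bf R4)} The monodromy traces of every solution.
\smallskip

The individual expansions are essentially known. The main new point is R2), which contains the classification of \cite[Theorem 1]{G1} and shows what lies beyond the families of \cite[Theorem 2]{G1}. Result R4) extends Jimbo's formula, which we quote.

The proof of R2) has two steps. An exact matching of the linear system on an annulus shows that every solution has a definite order of growth. This follows the gluing idea of \cite{V,GL}, but uses none of their results. An invariant manifold argument then identifies the solution. The use of canonical transformations in R1) goes back to \cite{Ki,T}.

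\bigskip
\centerline{\large\bf PART I: The Limit Equation and Results}

\section{The Limit Equation}

Fix a real number $\omega$. From now on, $x\to0$ means that $|x|\to0$ while $\arg x-\omega\ln|x|$ stays bounded. The case $\omega=0$ is the approach inside a sector. Put
\[
\Rw\rho:=\Re\rho-\omega\,\Im\rho,\qquad\text{so that}\qquad |x^\rho|\asymp|x|^{\Rw\rho}.
\]
Let $D=x\,d/dx$ and $d=\theta_x^2-\theta_0^2$. The \emph{limit equation} for $y/x$, with exponent $\sigma$, is
\begin{equation}\label{lim}
DU=V,\qquad DV=\sigma^2U+\tfrac12(d-\sigma^2),\qquad V^2=\sigma^2U(U-1)+\theta_0^2+dU .
\end{equation}
For $\sigma\ne0$ its solutions are
\begin{gather}
U=U_*+a_+x^{\sigma}+a_-x^{-\sigma},\qquad U_*=\frac{\sigma^2-d}{2\sigma^2},\nonumber\\
16\sigma^4a_+a_-=[\sigma^2-(\theta_0+\theta_x)^2][\sigma^2-(\theta_0-\theta_x)^2].\label{apm}
\end{gather}
For $\sigma=0$ they are $U=a_0+a_1\ln x+\frac d4\ln^2x$, with $a_1^2=\theta_0^2+da_0$.

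A \emph{datum} is one of the following.
\begin{itemize}
\item \emph{Type I}: a number $\sigma^2$ with $|\Rw\sigma|<1$, and a solution $(U,V)$ of \eqref{lim}.
\item \emph{Type II}: a number $\sigma\in\{\pm\theta_0\pm\theta_x\}$ with $\Rw\sigma\ge1$, and a number $a\in\C$. In this case we choose the signs of $\theta_0,\theta_x$ so that $\sigma=\theta_0+\theta_x$.
\end{itemize}

If $y$ solves (PVI), then $\hat y=x/y$ solves the \emph{dual equation} \cite{G1}, which is (PVI) with
\[
(\hat\theta_0,\hat\theta_x,\hat\theta_1,\hat\kappa)=(\kappa,\theta_1,\theta_x,\theta_0).
\]

\section{Results}

\subsection{Critical Behaviors: Results R1), R2)}

\begin{theorem}\label{th1}
Each datum determines a series as follows.

\noindent{\rm Type I:}
\begin{equation}\label{sI}
y=xU+\sum_{n\ge2}x^nQ_n(U,V).
\end{equation}
Here $Q_n$ is a polynomial of degree at most $n$. The series converges when $x$, $xU$, $xV$ are small.

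\noindent{\rm Type II:}
\begin{equation}\label{sII}
y=\frac{\theta_0}{\sigma}x+\zeta+\sum_{j+k\ge2}y_{jk}x^j\zeta^k,\qquad
\zeta=\begin{cases}a\,x^{1+\sigma},&\sigma\notin\Z,\\ x^{N+1}(a+b_N\ln x),&\sigma=N\in\Z.\end{cases}
\end{equation}
The series converges when $x$, $\zeta$ are small. If $\sigma=N$, then $y_{N+1,0}=0$ and
\begin{equation}\label{bN}
b_N=-\frac1{4^N(N!)^3}\prod_{j=0}^N(\theta_0-j)\prod_{j=1}^N\big[(\kappa+N+1-2j)^2-\theta_1^2\big].
\end{equation}
The sum is a solution of (PVI), unless it is identically $0$ or $x$. This happens only for $U\equiv0$ or $U\equiv1$ (type I), and for $a=\theta_0\theta_x=0$ (type II). We discard these data.
\end{theorem}

\begin{theorem}\label{th2}
Let $y$ be any solution of (PVI), and let $\omega$ be any real number. At least one of the following holds as $x\to0$, for some $\epsilon>0$.
\begin{enumerate}
\item[a)] $y=O(|x|^\epsilon)$. In this case $y$ is the series of exactly one datum.
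\item[b)] $x/y=O(|x|^\epsilon)$. In this case $x/y$ is the series of exactly one datum of the dual equation.
\end{enumerate}
Both hold if and only if $y\sim a_-x^{1-\sigma}$ with $a_-\neq0$ and $0<\Rw\sigma<1$.
\end{theorem}

\noindent{\bf Comments:}

\smallskip\noindent{\bf 1) The completeness conjecture.} Take $\omega=0$. Substituting the solutions of \eqref{lim} in \eqref{sI}, and using \eqref{sII}, we recover the expansions of \cite[Table 1]{G3} as follows. Solutions satisfying both a) and b) are listed under a) only.

\begin{center}\small
\begin{tabular}{|p{3.1cm}|p{3.6cm}|p{4.1cm}|}\hline
Datum&Case a)&Case b)\\\hline
$\sigma\notin\Z$, $a_+a_-\ne0$&two-parameter complex power&two-parameter inverse oscillatory ($\Re\sigma=0$)\\\hline
$\sigma\notin\Z$, with $a_+a_-=0$ or of type II&one-parameter complex power; Taylor if the parameter is $0$&one-parameter complex power or inverse oscillatory; Taylor if the parameter is $0$\\\hline
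$\sigma=0$&logarithmic; Taylor if $\theta_0=\theta_x=0$&inverse logarithmic; Taylor if $\alpha=\gamma=0$\\\hline
$\sigma=N\ge1$&logarithmic if $b_N\ne0$; Taylor if $b_N=0$&the same, with the dual $b_N$, provided $\alpha\ne0$\\\hline
\end{tabular}
\end{center}

The zeros of \eqref{bN} are exactly the conditions by which that table separates Taylor from logarithmic expansions. One case is left: b) with $\sigma=N$ and $\alpha=0$. Then $\hat\theta_0=0$, so $b_N=0$ and \eqref{sII} is divisible by $\zeta$ (section \ref{proof1}). We get
\begin{equation}\label{pole}
y=x^{-N}\big(a^{-1}+O(x)\big),\qquad \alpha=0,\quad 2\gamma=N^2,\quad a\ne0,
\end{equation}
which is meromorphic at $0$. The only divergent power behavior in the table requires $\sqrt{2\gamma}\notin\Z$, so \eqref{pole} is absent. A classical example is $y=1/(ax)$ for $(\alpha,\beta,\gamma,\delta)=(0,0,\frac12,-\frac32)$.

Thus \emph{the table is complete after, and only after, the addition of \eqref{pole}}. All its entries are convergent series or reciprocals of convergent series. By symmetry, the same holds at $x=1,\infty$.

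\smallskip\noindent{\bf 2) The universal covering.} The datum of a solution may depend on $\omega$. However, the series found for one $\omega$ also converges in all nearby directions. By compactness, finitely many series describe a given solution near $0$ in any region $|\arg x|\le\mathrm{const}\cdot|\ln|x||$.

\subsection{Taylor Expansions and Poles: Result R3)}

In this subsection $\omega=0$.

\begin{corollary}\label{cor1}
The solutions which are single-valued near $x=0$ are the following, together with the functions $x/\hat y$, where $\hat y$ runs through the same list for the dual equation.
\begin{enumerate}
\item[1)] If $\theta_0\theta_x\neq0$: one solution $y=\frac{\theta_0}{\sigma}x+O(x^2)$ for each non-integer $\sigma=\theta_0\pm\theta_x$.
\item[2)] If $\theta_0+\theta_x=N\ge1$ for some choice of signs, and $b_N=0$: the one-parameter family \eqref{sII}.
\item[3)] If $\theta_0=\theta_x=0$: the family $y=ax+O(x^2)$, $a\ne0,1$.
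\end{enumerate}
All of them are meromorphic at $x=0$.
\end{corollary}

\begin{corollary}\label{cor2}
The poles of a solution accumulate at $0$ inside some sector if and only if $x/y$ has a datum of type I such that $\sigma\ne0$ is purely imaginary and at least two of $U_*,a_+,a_-$ are non-zero.
\end{corollary}

\noindent{\bf Comment:} A classification of single-valued solutions up to birational transformations, and the fact that they are meromorphic, are in \cite{I}. Corollary \ref{cor1} lists them for each given equation. By Theorem \ref{th3} below, the situation of Corollary \ref{cor2} requires $\mathrm{tr}\,M_0M_x<-2$.

\subsection{Monodromy: Result R4)}

Choose the sign of $\kappa$ so that $\theta_\infty\ne0$. By \cite[Appendix C]{JM}, each solution gives a compatible pair
\begin{equation}\label{lax}
\partial_\lambda\Psi=A\Psi,\quad \partial_x\Psi=-\frac{A_x}{\lambda-x}\Psi,\qquad A=\frac{A_0}{\lambda}+\frac{A_x}{\lambda-x}+\frac{A_1}{\lambda-1}.
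\end{equation}
Here $A_j$ has eigenvalues $\pm\theta_j/2$, and
\begin{equation}\label{A12}
A_0+A_x+A_1=-\tfrac{\theta_\infty}{2}\,\mathrm{diag}(1,-1),\qquad A_{12}=\frac{k(x)(\lambda-y)}{\lambda(\lambda-1)(\lambda-x)}.
\end{equation}
Call $x$ \emph{good} if $y(x)\ne0,1,x,\infty$. At good points the $A_j$ are holomorphic and $k\neq0$. Up to a diagonal conjugation, they are rational in $x,y,y'$ and the $\theta_j$, with denominators $x$, $x-1$, $y$, $y-1$, $y-x$, $\theta_\infty$.

Let $p_{ij}=\mathrm{tr}\,M_iM_j$, with the monodromy matrices of \cite{J,G1}. These traces do not depend on the signs of $\theta_0,\theta_x,\theta_1,\kappa$ \cite{IIS}. Put $c_j=\cos\pi\theta_j$ and
\begin{gather*}
h_1=c_xc_1+c_0c_\infty,\qquad h_2=c_0c_1+c_xc_\infty,\\
G(\sigma)=4\pi^2\,\Gamma(1+\sigma)^4\prod_{\varepsilon,\varepsilon'=\pm1}\Big[\Gamma\Big(1+\frac{\sigma+\varepsilon\theta_0+\varepsilon'\theta_x}2\Big)\Gamma\Big(\frac{1+\sigma+\varepsilon\kappa+\varepsilon'\theta_1}2\Big)\Big]^{-1}.
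\end{gather*}

\begin{theorem}\label{th3}
The solution defined by any datum has $p_{0x}=2\cos\pi\sigma$. For type I with $\sigma\ne0$,
\begin{equation}\label{tr}
\begin{aligned}
p_{x1}&=\frac{2(h_1-h_2\cos\pi\sigma)}{\sin^2\pi\sigma}+G(\sigma)a_++G(-\sigma)a_-,\\
p_{01}&=\frac{2(h_2-h_1\cos\pi\sigma)}{\sin^2\pi\sigma}-e^{-i\pi\sigma}G(\sigma)a_+-e^{i\pi\sigma}G(-\sigma)a_-.
\end{aligned}
\end{equation}
For $\sigma=0$, put $a_\pm=\frac12\big(U(1)-U_*\pm V(1)/\sigma\big)$ and take the limit $\sigma\to0$.

For type II with $\sigma\notin\Z$, formulae \eqref{tr} hold with $a_+=a$ and without the terms in $a_-$. For $\sigma=N$, put $a_+=a-y_{N+1,0}$ in these formulae, where $y_{N+1,0}$ is the coefficient of the non-resonant series \eqref{sII}, and let $\theta_0+\theta_x\to N$.
\end{theorem}

\noindent{\bf Comments:}

\smallskip\noindent{\bf 1)} In case b) of Theorem \ref{th2}, apply Theorem \ref{th3} to $\hat y$ and use the rule $(p_{0x},p_{x1},p_{01})=(-\hat p_{0x},\hat p_{x1},-\hat p_{01})$ of \cite[\S3.1]{G4}. So the traces of every solution are known.

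\smallskip\noindent{\bf 2)} The traces lie on the Jimbo--Fricke cubic. At its smooth points they determine the solution \cite{IIS}. Since \eqref{tr} is affine in the integration constants, it can be inverted there, and this solves the connection problem. Over the singular points lie solutions of Riccati type. Theorems \ref{th1}--\ref{th3} hold for them too, but the traces do not see their parameter. Their connection problem is hypergeometric, and we do not tabulate it.

\bigskip
\centerline{\large\bf PART II: Derivation of the Critical Behaviors}

\section{(PVI) as a Vector Field}

Put $m=\theta_1-1$, $\ell=\kappa^2-m^2$ and $4k_0=(\theta_0+\theta_x+m)^2-\kappa^2$. By \cite{O}, (PVI) is the Hamiltonian system in $(y,p)$ with
\begin{multline*}
x(x-1)H=y(y-1)(y-x)p^2+k_0(y-x)\\-\big[\theta_0(y-1)(y-x)+\theta_1y(y-x)+(\theta_x-1)y(y-1)\big]p .
\end{multline*}
Let $u=y/x$, $P=xp$, $q=u(u-1)$ and $L=\theta_0(u-1)+\theta_xu$. With respect to $D$, the pair $(u,P)$ has Hamiltonian $xH-uP$, and
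\[
(1-x)(xH-uP)=(1-xu)(qP^2-LP)+mxqP-k_0x(u-1).
\]
Introduce
\[
v=2qP-L,\qquad s=4(qP^2-LP)+(\theta_0+\theta_x)^2,\qquad g=\tfrac12[s(2u-1)+d].
\]
These satisfy
\[
C:=v^2-sq-\theta_0^2-du=0,\qquad \{u,v\}=2q,\quad\{u,s\}=4v,\quad\{v,s\}=4g.
\]
The brackets equal $-2\det(\nabla\,\cdot\,,\nabla\,\cdot\,,\nabla C)$. So they define a Poisson structure on all of $\C^3$, with Casimir function $C$. Up to a function of $x$, the Hamiltonian is
\[
K=\frac{(1-xu)s+2mxv+\ell xu}{4(1-x)}=\frac s4+\frac{x\,[(1-u)s+2mv+\ell u]}{4(1-x)} .
\]
The equations of motion are
\begin{equation}\label{sys}
\begin{aligned}
(1-x)Du&=(1-xu)v+mxq,\\
(1-x)Dv&=(1-xu)g+\tfrac12x(s-\ell)q,\\
(1-x)Ds&=x\,[(s-\ell)v-2mg].
\end{aligned}
\end{equation}
Where $q\ne0$, we recover $P=(v+L)/2q$. Hence the solutions of (PVI) correspond to the solutions of \eqref{sys} with $C=0$ and $xu\not\equiv0,1,x$.

Now let $\eta=xv$, $\tilde g=xg=sy+\frac12(d-s)x$ and $Z=(x,y,\eta,s)$. Then \eqref{sys} becomes an autonomous system $DZ=F(Z)$, namely $Dx=x$ and
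\begin{align*}
(1-x)(Dy-y)&=(1-y)\eta+my(y-x),\\
(1-x)(D\eta-\eta)&=(1-y)\tilde g+\tfrac12(s-\ell)y(y-x),\\
(1-x)Ds&=(s-\ell)\eta-2m\tilde g .
\end{align*}
Each point $O_\sigma=(0,0,0,\sigma^2)$ is an equilibrium. The linear part $J$ of $F$ at $O_\sigma$ has eigenvalues
\[
1,\qquad 1+\sigma,\qquad 1-\sigma,\qquad 0 .
\]

\section{Construction of the Series}

We construct invariant manifolds through $O_\sigma$. Each is given by a series $Z(z)$ with $Z(0)=O_\sigma$ which solves
\begin{equation}\label{conj}
\cD Z=F(Z)
\end{equation}
for a simple vector field $\cD$ in the variables $z$. If $z(x)$ is a small trajectory of $\cD$, then $Z(z(x))$ is a trajectory of $F$. It suffices to find formal solutions. Lemma \ref{conv} in the Appendix gives convergence and holomorphic dependence on the parameters.

\subsection{Type I}

\begin{lemma}\label{lemI}
Let $|\Rw\sigma|<1$ and $z=(x,xU,xV)$. Let $\cD$ be the linear vector field in $z$ given by $Dx=x$ and the first two equations of \eqref{lim}. Then \eqref{conj} has a convergent solution, holomorphic in $\sigma^2$ and the $\theta_j$. Its first component is $x$, and $(y,\eta)=(xU,xV)+O(|z|^2)$. Moreover $C(u,v,s)=C(U,V,\sigma^2)$.
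\end{lemma}

\begin{proof}
Consider formal series $\sum_{n\ge0}x^nf_n$, where $f_n$ is a polynomial in $u,v$ with coefficients holomorphic in $s\in\{\sigma^2:|\Rw\sigma|<1\}$. Let $\mathcal A_k$ consist of those with $\deg f_n\le n+k$. The brackets show that $\{\mathcal A_j,\mathcal A_k\}\subset\mathcal A_{j+k}$. Also $K\in\mathcal A_0$.

Put $\delta_K=x\partial_x+\{\,\cdot\,,K\}$ and $\delta_0=\delta_{s/4}$. The derivation $\{\,\cdot\,,s/4\}$ is linear over functions of $s$. It acts on the span of $1,u,v$ with eigenvalues $0,\pm\sigma$, where $\sigma^2=s$. So on the terms $x^nf_n$ with $\deg f_n\le n$, the eigenvalues of $\delta_0$ are $n+k\sigma$ with $|k|\le n$. For $n\ge1$ none of them vanishes.

Suppose that $K'\in\mathcal A_0$ has the form $s/4+x^nK_n+O(x^{n+1})$, with $n\geq1$. Solve $\delta_0\chi=x^nK_n$ with $\chi=x^n\chi_n\in\mathcal A_0$, and put $X=\{\,\cdot\,,\chi\}$. Then $e^X$ is a ring automorphism which preserves every $\mathcal A_k$. The Jacobi identity gives $e^X\delta_{K'}e^{-X}=\delta_{K''}$, where
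\[
K''=K'-\sum_{j\ge0}\frac{X^j\delta_{K'}\chi}{(j+1)!}=\frac s4+O(x^{n+1}),\qquad K''\in\mathcal A_0 .
\]
Start from $K$ and compose these automorphisms for $n=1,2,\dots$. The composition converges $x$-adically to an automorphism $T$ preserving every $\mathcal A_k$, with
\[
T\delta_K=\delta_0T,\qquad Tx=x,\qquad TC=C,\qquad T\equiv\mathrm{id}\pmod x .
\]
Thus $(Tu,Tv,Ts)$ solves \eqref{sys} with $D$ replaced by $\delta_0$. Evaluate it at $(u,v,s)=(U,V,\sigma^2)$, where $\delta_0$ becomes $\cD$. The series $xTu$, $xTv$, $Ts$ lie in $\mathcal A_0$, so they are power series in $x,xU,xV$. They give the required formal solution. The eigenvalues $1,1\pm\sigma$ of $\cD$ have positive $\Rw$, so Lemma \ref{conv} applies.
\end{proof}

\subsection{Type II}

Let $\sigma$ be any number with $\Rw\sigma>0$. Then $1$ and $1+\sigma$ are simple eigenvalues of $J$, with eigenvectors $e_1=(1,U_*,0,0)$ and $e_2=(0,1,\sigma,*)$. We look for
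\begin{equation}\label{ZII}
Z=O_\sigma+xe_1+\zeta e_2+\sum_{j+k\ge2}Z_{jk}x^j\zeta^k .
\end{equation}

\begin{lemma}\label{lemII}
i) If $\sigma\notin\Z$ and $\cD=x\partial_x+(1+\sigma)\zeta\partial_\zeta$, then \eqref{conj} has a unique solution \eqref{ZII}.

ii) Let $\sigma$ be close or equal to an integer $N\ge1$. There are a unique number $b$ and a unique solution \eqref{ZII} with $y_{N+1,0}=0$, for
\[
\cD=x\partial_x+\big((1+\sigma)\zeta+bx^{N+1}\big)\partial_\zeta .
\]
In both cases the series converges and has first component $x$. The series and $b$ are holomorphic in the parameters. On the resulting trajectories, $C=\sigma^2U_*^2-\theta_0^2$.
\end{lemma}

\begin{proof}
For $j+k\geq2$, the number $j+k(1+\sigma)$ has $\Rw\ge2$. If $k\ge1$, it also has $\Rw>\Rw(1+\sigma)$. So it is an eigenvalue of $J$ only when $k=0$ and $j=1+\sigma$. This proves the formal part of i), by recursion on $j+k$.

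For ii), give $x$ and $\zeta$ the weights $1$ and $N+1$. On each weighted degree, $\cD$ is triangular with diagonal entries $j+k(1+\sigma)$. Hence $\cD-J$ is invertible in all degrees except $1$ and $N+1$. In degree $N+1$ the equation reads
\[
(N+1-J)Z_{N+1,0}+be_2=\text{known terms}.
\]
Require the $y$-component of $Z_{N+1,0}$ to vanish. At $\sigma=N$, the vector $e_2$ spans the kernel of $N+1-J$, is not in its image, and has $y$-component $1$. So the equation has a unique solution $(Z_{N+1,0},b)$ at $\sigma=N$, and therefore also for $\sigma$ near $N$.

Lemma \ref{conv} gives convergence. On a trajectory, $\zeta/x\to0$, so $(u,v,s)\to(U_*,0,\sigma^2)$. This gives the value of the first integral $C$.
\end{proof}

Note that $\sigma^2U_*^2=\theta_0^2$ if and only if $\sigma\in\{\pm\theta_0\pm\theta_x\}$. If $\sigma=\theta_0+\theta_x$, then $U_*=\theta_0/\sigma$. Uniqueness in i) has two further consequences.

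\smallskip\noindent{\bf (A)} If $\sigma=\theta_0+\theta_x$ and $0<\Rw\sigma<1$, the series of i) is that of Lemma \ref{lemI} with $a_+=a$, $a_-=0$. Indeed, substitute $xU=U_*x+\zeta$ and $xV=\sigma\zeta$ there.

\smallskip\noindent{\bf (B)} In case ii), the trajectories of $\cD$ are
\begin{equation}\label{zeta}
\zeta=ax^{1+\sigma}+b\,\frac{x^{N+1}-x^{1+\sigma}}{N-\sigma}.
\end{equation}
This is holomorphic at $\sigma=N$, where it equals $x^{N+1}(a+b\ln x)$. For $\sigma\ne N$, it gives the solution of i) with parameter $a+b/(\sigma-N)$, and the series of i) has $y_{N+1,0}=b/(N-\sigma)$.

\subsection{Proof of Theorem \ref{th1}}\label{proof1}

Lemmas \ref{lemI} and \ref{lemII} give \eqref{sI} and \eqref{sII}, with $C=0$. We define $b_N$ to be the value of $b$ at $\sigma=\theta_0+\theta_x=N$. Formula \eqref{bN} is proved in Part III, and is not used in the proof of Theorem \ref{th2}.

If $y\equiv0$, then \eqref{sys} and $C=0$ force $\theta_0=0$ and $Z=(x,0,0,\theta_x^2)$. If $y\equiv x$, they force $\theta_x=0$ and $Z=(x,x,0,\theta_0^2)$. Conversely, for these values of the parameters the two lines are trajectories of $F$. The recursion for the pure powers of $x$ has a unique solution, so the two lines are the series with $U\equiv0$ and $U\equiv1$ (type I), or with $\zeta\equiv0$ and $b=0$ (type II). No other datum gives them, because $z\mapsto Z(z)$ is injective near $0$. In particular, for $\theta_0=0$ the series \eqref{sII} is divisible by $\zeta$. \qed

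\section{Matching: Every Solution Has an Order}

\begin{proposition}\label{order}
Let $y$ be any solution. There is a field $\mathcal F$ of germs at $x=0$ of meromorphic functions in the region $|\arg x-\omega\ln|x||<1$, with the following properties. It contains $\C$, $x$ and $y$, and is closed under $D$. For each $f\in\mathcal F\setminus\{0\}$ there is a real number $\ord f$ such that
\[
\ln|f|\,/\ln|x|\longrightarrow\ord f
\]
along all but finitely many of the spirals $\arg x=\omega\ln|x|+\vartheta$, $|\vartheta|<1$. Moreover $\ord Df\ge\ord f$, with $\ord0=+\infty$.
\end{proposition}

\begin{proof}
{\bf Step 1: the matching relations.} Fix a good point $x_0$. Continue a fundamental solution $\Psi$ of \eqref{lax} from $x_0$ along a path of good points with $|x|\le|x_0|$, and put $w=x/x_0$. The monodromy around the annulus $|x|<|\lambda|<1$ is a constant matrix $e^{2\pi iE}$. So in this annulus
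\[
\Psi=Y(\lambda,x)\lambda^E,
\]
with $Y$ single-valued, holomorphic and invertible in $\lambda$. Put $Y_0=Y(\,\cdot\,,x_0)$. By \eqref{lax},
\[
\partial_x\Psi(\lambda,x)=-\frac{A_x}{\lambda-x}\Psi(\lambda,x),\qquad
D\big[\Psi(w\lambda,x)\big]=\Big[A_0+A_x+\frac{w\lambda A_1}{w\lambda-1}\Big]\Psi(w\lambda,x).
\]
The first coefficient is holomorphic for $|\lambda|>|x_0|$ and vanishes at $\infty$. The second is holomorphic for $|\lambda|<1$. Integrating from $x_0$, we find for $|x_0|<|\lambda|<1$
\begin{equation}\label{match}
Y(\lambda,x)=\Phi_{OUT}(\lambda,x)Y_0(\lambda),\qquad Y(w\lambda,x)\,w^E=\Phi_{IN}(\lambda,x)Y_0(\lambda).
\end{equation}
Here $\Phi_{OUT}$ is holomorphic and invertible for $|\lambda|>|x_0|$, with value $I$ at $\infty$. The matrix $\Phi_{IN}$ is holomorphic and invertible for $|\lambda|<1$.

\smallskip{\bf Step 2: a linear problem.} Fix $r$ with $|x_0|<r<1$. Consider Laurent series $f=\sum[f]_n\lambda^n$ of row vectors, with norm $\sum|[f]_n|r^n$. We look for $f_{OUT}$ with only powers $n\le0$, and $f_{IN}$ with only powers $n\ge0$, such that
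\begin{equation}\label{lin}
[f_{OUT}Y_0]_n\,w^{n+E}=[f_{IN}Y_0]_n\qquad(n\in\Z).
\end{equation}
By \eqref{match}, the two rows of $(\Phi_{OUT},\Phi_{IN})$ are solutions.

They span all solutions. Indeed, \eqref{lin} implies that the series $\psi=f_{OUT}Y_0$ converges absolutely for $|w|r\le|\lambda|\le r$. Consider the function equal to $f_{OUT}\Phi_{OUT}^{-1}$ outside this annulus, to $\psi Y^{-1}$ on it, and to $(f_{IN}\Phi_{IN}^{-1})(\lambda/w)$ in the inner disc. The three definitions agree on the two circles. The function is entire and bounded, hence constant.

\smallskip{\bf Step 3: reduction to finite dimension.} Let $\nu_1,\nu_2$ be the eigenvalues of $E$. Fix an integer $n_0>\max|\Rw\nu_j|$. Then $B_\pm:=w^{n_0\pm E}\to0$ as $x\to0$. Let $\mathcal R$ be the ring of germs $\varphi(w,B_+,B_-)$, with $\varphi$ holomorphic at the origin of $\C^9$. It is an integral domain, contains $x$, and is closed under $D$. Let $\mathcal F$ be its field of fractions.

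The equations \eqref{lin} with $|n|\ge n_0$ can be written as
\begin{align*}
[f_{IN}Y_0]_n&=[f_{OUT}Y_0]_n\,w^{n-n_0}B_+&&(n\ge n_0),\\
[f_{OUT}Y_0]_n&=[f_{IN}Y_0]_n\,w^{-n-n_0}B_-&&(n\le-n_0).
\end{align*}
Up to finitely many rows, the left sides are two block Toeplitz operators with symbol $Y_0$. This symbol is holomorphic and invertible on $|\lambda|=r$, so they define a Fredholm operator. The right sides define a bounded operator which is holomorphic in the independent variables $(w,B_+,B_-)$ and vanishes at the origin.

Split off the kernel and cokernel of the Fredholm operator, and invert the rest by a Neumann series. The solutions are then the vectors $Sc$, where $c\in\C^p$ satisfies finitely many linear equations. The injective map $S$ and these equations are holomorphic in $(w,B_+,B_-)$. After multiplication by $w^{2n_0}$, the equations \eqref{lin} with $|n|<n_0$ also become linear equations for $c$ with coefficients in $\mathcal R$.

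By Step 2, this finite system has corank two at every small good $x$. So it has corank two over $\mathcal F$, and has two independent solutions in $\mathcal R^p$. The corresponding rows $f_{OUT}$ form a matrix $\Phi$ whose Laurent coefficients have entries in $\mathcal R$. By Step 2 again, $\Phi_{OUT}=\Phi(\infty)^{-1}\Phi$ for generic $x$. Now
\[
A(\lambda,x)=(\partial_\lambda\Phi_{OUT})\Phi_{OUT}^{-1}+\Phi_{OUT}A(\lambda,x_0)\Phi_{OUT}^{-1}.
\]
So the Laurent coefficients of $A$ at $\lambda=\infty$ have entries in $\mathcal F$. By \eqref{A12}, $A_{12}=k\lambda^{-2}+k(1+x-y)\lambda^{-3}+\dots$. Hence $y\in\mathcal F$.

\smallskip{\bf Step 4: orders.} The entries of $B_\pm$ are linear combinations of $x^{n_0\pm\nu_j}$ and, if $E$ is not diagonalizable, of $x^{n_0\pm\nu_1}\ln x$. So each $f\in\mathcal R$ is a convergent sum $\sum_\rho x^\rho\Pi_\rho(\ln x)$, with polynomials $\Pi_\rho$. Only finitely many $\rho$ have $\Rw\rho$ below a given bound. Since $\det e^{2\pi iE}=1$, we have $\nu_1+\nu_2\in\Z$, and thus $\rho\in\Z+\Z\nu_1$.

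For $f\ne0$, let $\rho_0$ be the least $\Rw\rho$ with $\Pi_\rho\neq0$. The terms with $\Rw\rho>\rho_0$ add up to $O(|x|^{\rho_0+\epsilon})$ for some $\epsilon>0$. There are two cases for the leading part.
\begin{itemize}
\item If $\nu_1$ is real, the leading part is $x^{\rho_0}\Pi_{\rho_0}(\ln x)$.
\item If $\nu_1$ is not real, then $\nu_1\neq\nu_2$ and there are no logarithms. The leading part is $x^{\rho_0}\Pi(x^\tau)$, where $\tau=\nu_1-\Rw\nu_1$ and $\Pi\ne0$ is a Laurent polynomial. On the spiral $\vartheta$ we have $|x^\tau|=e^{-\vartheta\Im\nu_1}$. For all but finitely many $\vartheta$, this circle contains no zero of $\Pi$.
\end{itemize}
In both cases $\ord f=\rho_0$, and termwise differentiation gives $\ord Df\ge\rho_0$. Both properties pass to quotients, using logarithmic derivatives for the second.
\end{proof}

From its definition, $\ord(ff')=\ord f+\ord f'$ and $\ord(f+f')\ge\min(\ord f,\ord f')$.

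\section{Proof of Theorem \ref{th2} and of the Corollaries}

We have $\ord y+\ord(x/y)=1$, so one of the two orders is positive. By duality, it suffices to show that a solution with $\ord y>0$ comes from exactly one datum. Its series then gives $y=O(|x|^\epsilon)$.

\subsection{The Trajectory Tends to an Equilibrium}

The functions $u,v,s$ belong to $\mathcal F$. Put $\mu=\min(\ord u,0)>-1$. Then $\ord(1-xu)=0$ and $\ord(xq)\ge1+2\mu>\mu$. So the first equation of \eqref{sys} gives $\ord v\ge\mu$. From $C=0$ we get $\ord(sq)\ge2\mu$.

We claim that $\ord s\ge0$. If $\mu<0$, this holds because $\ord q=2\mu$. If $\mu=0$, the second equation of \eqref{sys} gives $\ord g\ge0$, so $\ord\big(s(2u-1)\big)\ge0$. The claim follows from the identity
\[
s=(2u-1)\cdot s(2u-1)-4sq .
\]

The third equation of \eqref{sys} now gives $\ord Ds\ge1+\mu>0$. Choose a spiral which is not exceptional for $y$, $\eta$, $Ds$, and integrate $Ds$ along it. We find that $s$ has a limit $\sigma^2$ and that, on this spiral,
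\begin{equation}\label{decay}
Z(x)-O_\sigma=O(|x|^\epsilon)\qquad\text{for some }\epsilon>0.
\end{equation}

\subsection{Identification of the Solution}

Choose the sign of $\sigma$ so that $\Rw\sigma\ge0$. Let $W$ be the germ of manifold parametrized by $Z(z)$ in Lemma \ref{lemI} if $\Rw\sigma<1$, and in Lemma \ref{lemII} if $\Rw\sigma\ge1$. The field $F$ is tangent to $W$. On the normal space of $W$ at $O_\sigma$, the eigenvalues of $J$ are $0$ in the first case, and $0,1-\sigma$ in the second. They all have $\Rw\le0$.

Let $\xi=0$ be local equations of $W$. By tangency, $D\xi=B(Z)\xi$, where $B$ is holomorphic and $B(O_\sigma)$ has these eigenvalues. Along the spiral, with $t=\ln|x|\to-\infty$,
\[
d\xi/dt=(1+i\omega)B(Z)\,\xi .
\]
The eigenvalues of $(1+i\omega)B(O_\sigma)$ have real part at most $0$. So, in a suitable norm, $d\ln|\xi|/dt\le\epsilon/2$ for small $x$, unless $\xi\equiv0$. This would give $|\xi|\ge\mathrm{const}\cdot|x|^{\epsilon/2}$, which contradicts \eqref{decay}. Hence $\xi\equiv0$, and $Z(x)=Z(z(x))$ for a trajectory $z(x)$ of $\cD$.

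It remains to use $C=0$. In the first case it is the third equation of \eqref{lim}. In the second it forces $\sigma\in\{\pm\theta_0\pm\theta_x\}$. So $y$ comes from a datum. The datum is unique, because $y$ determines $Z(x)$ and $\sigma^2=\lim s$, and $z\mapsto Z(z)$ is injective near $0$.

Finally, a) and b) both hold if and only if $0<\ord y<1$. A series has order less than $1$ exactly when it is of type I with $\Rw\sigma>0$ and $a_-\ne0$. Then $y\sim a_-x^{1-\sigma}$. \qed

\subsection{Proof of the Corollaries}

\emph{Corollary \ref{cor1}.} By Theorem \ref{th2} and duality, we may assume that $y$ comes from a datum. Then $y$ is single-valued if and only if $z(x)$ is. For type I this means that $U$ is constant, which gives 3), and 1) with $|\Re\sigma|<1$. For type II it means that $\sigma\notin\Z$ and $a=0$, or that $\sigma=N$ and $b_N=0$. This gives the rest of 1), and 2). In all these cases $z(x)$ is holomorphic at $0$. \qed

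\smallskip
\emph{Corollary \ref{cor2}.} In case a), $y$ has no poles near $0$ in any sector. Otherwise $y=1/\hat u$, where $x\hat u$ is a dual series of order at least $1$.

If $\Re\sigma>0$, this series has the form \eqref{sII}, by (A). Then either $\hat u\to\hat\theta_0/\sigma\ne0$, or $\hat\theta_0=0$ and $\hat u\sim ax^\sigma$ with $a\neq0$. So $\hat u$ has no zeros near $0$.

If $\Re\sigma=0$, then $\hat u=U+O(|x|^{1/2})$. For $\sigma=0$, $U$ is a non-zero polynomial in $\ln x$, so again there are no zeros. For $\sigma\ne0$, $U$ is periodic in $\ln|x|$. It has zeros exactly when at least two of $U_*,a_+,a_-$ are non-zero. In that case Rouch\'e's theorem gives zeros of $\hat u$ tending to $0$ in a sector. Otherwise $U$ is bounded away from $0$ in every sector. \qed

\bigskip
\centerline{\large\bf PART III: Derivation of the Monodromy}

\section{Proof of Theorem \ref{th3} and of Formula \eqref{bN}}

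In a holomorphic family of solutions the traces are holomorphic, because they are the traces of \eqref{lax} at one good point. This allows analytic continuation from Jimbo's theorem \cite{J}, which we use with the correction of \cite{B}, as recorded in \cite[\S3.3]{G1}:

\smallskip
\emph{For generic $\theta_j$ and generic $(\sigma,a_-)$ with $0<\Re\sigma<1$, there is a solution with $y\sim a_-x^{1-\sigma}$ in a sector. It has $p_{0x}=2\cos\pi\sigma$ and, with $a_+$ given by \eqref{apm},}
\begin{equation}\label{jimbo}
\Big[\frac i2\sin\pi\sigma\;p_{x1}-h_2\Big]e^{i\pi\sigma}+\frac i2\sin\pi\sigma\;p_{01}+h_1=-\sin^2(\pi\sigma)\,G(\sigma)\,a_+ .
\end{equation}
This is the formula of \cite{G1} for the parameter $r=-\sigma a_+$. To pass from one form to the other, apply $\Gamma(1+z)\sin\pi z=\pi z/\Gamma(1-z)$ at $z=-\sigma$ and at
\[
2z=\theta_x\pm\theta_0-\sigma,\qquad 2z=\theta_1\pm\theta_\infty-\sigma .
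\]

\subsection{Type I}

The data with $\sigma\neq0$ and $a_-\ne0$ form a connected manifold, with coordinates $(\theta,\sigma,a_-)$. For small $\sigma$, the series \eqref{sI} converges in all directions between $0$ and $\omega$. If also $\Re\sigma>0$, it is Jimbo's solution, by the uniqueness in Theorem \ref{th2}. So $p_{0x}=2\cos\pi\sigma$ and \eqref{jimbo} hold on the whole manifold. By density and continuity they hold for all data of type I with $\sigma\ne0$.

The triples $(\sigma,a_+,a_-)$ and $(-\sigma,a_-,a_+)$ define the same datum. Hence \eqref{jimbo} also holds with $\sigma$, $a_+$ replaced by $-\sigma$, $a_-$. Solving the two linear equations for $p_{x1}$ and $p_{01}$ gives \eqref{tr}. The case $\sigma=0$ follows by continuity.

\subsection{Type II}

Let $\sigma=\theta_0+\theta_x$. The solutions of Lemma \ref{lemII} i) form a holomorphic family over the connected set $\Rw\sigma>0$, $\sigma\notin\Z$, $a\in\C$. For $\Rw\sigma<1$ they are of type I with $a_-=0$, by (A). So the stated formulae hold throughout. The case $\sigma=N$ follows from (B), since the family \eqref{zeta} is holomorphic there. This proves Theorem \ref{th3}.

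\subsection{The Coefficient of the Logarithm}

For $\sigma=\theta_0+\theta_x$ we have
\[
c_x-c_0\cos\pi\sigma=\sin\pi\sigma\sin\pi\theta_0,\qquad c_0-c_x\cos\pi\sigma=\sin\pi\sigma\sin\pi\theta_x .
\]
So on the family \eqref{zeta},
\[
p_{x1}=\frac{2(c_1\sin\pi\theta_0+c_\infty\sin\pi\theta_x)}{\sin\pi\sigma}+G(\sigma)\Big(a+\frac b{\sigma-N}\Big).
\]
The left side is holomorphic at $\sigma=N$. Hence the residue of the right side vanishes:
\begin{equation}\label{res}
G(N)\,b_N=-\frac2\pi\,\Delta\sin\pi\theta_0,\qquad \Delta:=\cos\pi\kappa+(-1)^N\cos\pi\theta_1 .
\end{equation}
On the other hand,
\[
G(N)=\frac{4\pi^2(N!)^3}{\Gamma(1+\theta_0)\Gamma(1+N-\theta_0)\prod_{\varepsilon,\varepsilon'}\Gamma\big(\frac{1+N+\varepsilon\kappa+\varepsilon'\theta_1}2\big)} .
\]
The reflection formula gives
\begin{gather*}
\Gamma(1+\theta_0)\Gamma(1+N-\theta_0)=\frac{(-1)^N\pi}{\sin\pi\theta_0}\prod_{j=0}^N(\theta_0-j),\\
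\prod_{\varepsilon,\varepsilon'}\Gamma\Big(\frac{1+N+\varepsilon\kappa+\varepsilon'\theta_1}2\Big)=\frac{2(-1)^N\pi^2}{4^N\Delta}\prod_{j=1}^N\big[(\kappa+N+1-2j)^2-\theta_1^2\big].
\end{gather*}
Substituting in \eqref{res} proves \eqref{bN} for generic $\theta_0,\theta_1,\kappa$. By continuity it holds for all of them. \qed

\medskip
\noindent\emph{Remark.} For $N=1$, formula \eqref{bN} can be checked without monodromy. System \eqref{sys} gives
\[
y_{20}=\frac{\theta_0\theta_x(\sigma^2+\theta_1^2-\kappa^2-1)}{2\sigma^2(\sigma^2-1)},
\]
as in \cite{G1}. By (B), $b_1=\lim_{\sigma\to1}(1-\sigma)y_{20}=-\frac14\theta_0(\theta_0-1)(\kappa^2-\theta_1^2)$.

\section{Appendix: Convergence}

The following is the classical argument of Poincar\'e and Dulac.

\begin{lemma}\label{conv}
Give the variables $z_i$ positive integer weights. Let $\cD_0=\sum\rho_iz_i\partial_{z_i}$ with $\Rw\rho_i>0$. Suppose that $\cD-\cD_0$ is a polynomial vector field which preserves the weighted degree and has sufficiently small coefficients. Then every formal solution of \eqref{conj} with $Z(0)=O_\sigma$ converges. If $F$, $\cD$ and the coefficients of $Z$ are holomorphic in some parameters, so is the sum.
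\end{lemma}

\begin{proof}
On polynomials of weighted degree $n$, use the sum of the moduli of the coefficients as norm. Then $\|\cD_0^{-1}\|\le c_1/n$ and $\|\cD-\cD_0\|\le c_2n$, where $c_2$ is as small as we wish. So $\|(\cD-J)^{-1}\|\le1$ in all degrees $n\ge n_1$.

Let $Z_n$ be the part of $Z$ of degree $n$. Then $(\cD-J)Z_n$ is the part of degree $n$ of the nonlinear terms of $F(Z)$, and involves only $Z_1,\dots,Z_{n-1}$. By induction, $\sum_{n\ge1}\|Z_n\|\tau^n$ is majorized by the solution $\phi(\tau)$, $\phi(0)=0$, of
\[
\phi=\sum_{1\le n<n_1}\|Z_n\|\tau^n+\sum_{k\ge2}M^k\phi^k,
\]
for a suitable constant $M$. This solution is holomorphic at $0$, by the implicit function theorem. All the bounds are locally uniform in the parameters.
\end{proof}

In Lemma \ref{lemI} the hypothesis holds near any value of the parameters, after a constant linear change of $z$ which makes $\cD$ triangular with small off-diagonal entries. In Lemma \ref{lemII} ii) it holds after rescaling $\zeta$.

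\end{document}
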